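\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Thermodynamics of a Magnetic Impurity Side-Coupled to a Heisenberg Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the bosonized model of a spin-1/2 impurity attached to one site of a
Heisenberg (XXZ) chain, keeping spin-flip, forward and backward scattering to
all orders. For every Luttinger parameter $g$ the Hamiltonian splits exactly
into an Ohmic spin-boson model and an independent boundary sine-Gordon model.
This gives the impurity free energy at all temperatures and fields, and shows
that the susceptibility does not depend on backward scattering. For weak
exchange $J_0$ and $\frac12<g<1$, the spin is screened at
$T_K\propto |J_0|^{4g/(4g-1)}$, while the chain is cut only at
$T_B\propto |J_0|^{1/(1-g)}$. At the isotropic point the two scales coincide,
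and $\chi_{im}=\psi'(\frac12+\kappa)/2\pi^2T$,
$C_{im}=3\kappa[1-\kappa\psi'(\frac12+\kappa)]$, where $\kappa=T_K/2\pi T$ and
$\psi'$ is the trigamma function. The Wilson ratio is then $4/3$.
\end{abstract}

\maketitle

A spin attached to one site of an antiferromagnetic chain is among the simplest
dynamical impurities in a Tomonaga-Luttinger liquid, and it has been examined
by several methods~\cite{EA,Liu,FH,RE}. It exchanges spin with the chain, as in
the Kondo problem, and it also scatters excitations backward, like a static
barrier~\cite{KF}. For repulsive interactions both processes are relevant.
Eggert and Affleck~\cite{EA} concluded that the impurity is screened and that
the isotropic chain is cut in two. Liu~\cite{Liu} treated general anisotropy and
predicted $\chi_{im}\sim T^{3-(1-g)^2/g}$ and $C_{im}\sim T^{4-(1-g)^2/g}$, with
a constant Wilson ratio. Furusaki and Hikihara~\cite{FH} disputed these laws.
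They obtained different exponents by expanding about the expected fixed points,
which they tested numerically, but the amplitudes and the flow from weak
coupling were not determined analytically. Rommer and Eggert~\cite{RE} found
numerically that the local susceptibility is finite and follows a scaling curve.
The known exact results concern other geometries. These are impurities with
tuned three-spin couplings or at the end of a chain~\cite{BA}, and an impurity
coupled equally to two neighboring sites, for which the staggered terms
cancel~\cite{CGS}. To our knowledge the single-site problem has not been solved.

Here we show that spin flips and backward scattering decouple exactly. The
impurity partition function is a product,
\begin{equation}
Z_{im}=Z_K\,Z_B , \label{main}
\end{equation}
where $Z_K$ belongs to the spin-boson (anisotropic Kondo) model and $Z_B$ to the
boundary sine-Gordon model. We prove Eq.~(\ref{main}) for the bosonized
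Hamiltonian with a finite cutoff and arbitrary couplings. The published
solutions of the two factors then give the complete crossover, including the
low-temperature amplitudes. As in the earlier analytical work, the passage from
the lattice to the continuum rests on bosonization and power counting. We state
its range of validity below.

Our starting point is the Hamiltonian
\begin{align}
H={}&J\sum_{j=1}^{N-1}\left(s^x_js^x_{j+1}+s^y_js^y_{j+1}
+\Delta s^z_js^z_{j+1}\right)-hM-h_iS^z\nonumber\\
&+J_\perp(S^xs^x_c+S^ys^y_c)+J_zS^zs^z_c , \label{lattice}
\end{align}
with $J>0$ and $-1<\Delta\le1$. We take $N$ odd, set $\ell=N+1$, and attach the
impurity ${\bf S}$ to the central site $c=\ell/2$. The chain magnetization
$M=\sum_js^z_j$ is then half an odd integer. We define $Z_{im}=e^{-\beta F_{im}}$
as the limit $\ell\to\infty$, at fixed $T=1/\beta$, of the ratio of the partition
functions with and without the impurity. Constants in $F_{im}$ that depend on
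neither temperature nor field are dropped throughout. The susceptibility
$\chi_{im}$ refers to a uniform field $h=h_i$, and $\chi_{loc}$ to a field $h_i$
on the impurity alone.

The open chain is bosonized in the standard way~\cite{EA,FH,HF}:
\begin{align}
s^z_j&\simeq\rho(j)-a(-1)^j\sin2\phi(j),\qquad
s^+_j\simeq b(-1)^je^{i\theta(j)},\qquad \rho=\partial_x\phi/\pi,\nonumber\\
\phi(x)&=\frac{\pi Mx}{\ell}+\sum_{n\ge1}f_n\sqrt{\frac gn}\,
\sin\frac{n\pi x}{\ell}\,(a_n+a_n^\dagger),\label{modes}\\
\theta(x)&=\theta_0+i\sum_{n\ge1}\frac{f_n}{\sqrt{gn}}\,
\cos\frac{n\pi x}{\ell}\,(a_n-a_n^\dagger).\nonumber
\end{align}
Here $a$ and $b$ are positive constants, $e^{i\theta_0}$ raises $M$ by one, and
$f_n=e^{-\omega_n/2\Lambda}$ is an ultraviolet cutoff, with
$\omega_n=\pi vn/\ell$. The Hamiltonian without the impurity exchange is
\begin{equation}
H_0=\frac{\pi v}{2g\ell}M^2+\sum_{n\ge1}\omega_na_n^\dagger a_n-hM-h_iS^z ,
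\label{H0}
\end{equation}
where $g=\pi/[2(\pi-\arccos\Delta)]$ and
$v=\pi J\sqrt{1-\Delta^2}/(2\arccos\Delta)$. The isotropic antiferromagnet has
$g=\frac12$ and the XX chain has $g=1$. The exchange becomes
\begin{equation}
H_{im}=t\left(S^-e^{i\theta(c)}+h.c.\right)+u\,S^z\rho(c)
+2w\,S^z\sin2\phi(c). \label{Him}
\end{equation}
The three terms describe spin flips, forward scattering and backward
scattering. To lowest order $|t|=b|J_\perp|/2$, $u=J_z$ and
$w=(-1)^{(N-1)/2}aJ_z/2$. For now we let $t$, $u$, $w$ and $g>0$ be arbitrary.

To separate these terms we first sort the modes by parity, as is done for a
static barrier~\cite{WA,FLudS}. At $x=c$ the sines in Eq.~(\ref{modes}) vanish
for even $n$ and the cosines vanish for odd $n$. After absorbing signs into the
$a_n$ we have
\begin{align}
\theta(c)&=\theta_0+\vartheta, &
\vartheta&=i\sum_{n\ \rm even}\frac{f_n}{\sqrt{gn}}(a_n-a_n^\dagger),\nonumber\\
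\rho(c)&=M/\ell+\varrho, &
\varrho&=\frac{g}{\pi v}\sum_{n\ \rm even}\frac{\omega_nf_n}{\sqrt{gn}}
(a_n+a_n^\dagger),\label{split}\\
2\phi(c)&=\pi M+X, &
X&=2\sum_{n\ \rm odd}f_n\sqrt{\frac gn}\,(a_n+a_n^\dagger).\nonumber
\end{align}
The even and odd modes still appear to interact through the impurity, because
the backward scattering contains $S^z$. However, it also contains $M$, and only
the total magnetization $m=M+S^z$ is conserved. Since $m$ is an integer,
$\cos\pi S^z=0$ and $\sin\pi S^z=2S^z$, we obtain the operator identity
\begin{equation}
2S^z\sin2\phi(c)=2S^z(-1)^m\sin(X-\pi S^z)=-(-1)^m\cos X . \label{key}
\end{equation}
The impurity spin has dropped out of the backward scattering. The zero mode is
essential here, as it is in the finite-size solution of the two-channel Kondo
model~\cite{ZvD}.

Now fix $m$. The two states $|S^z=\pm\frac12,\,M=m\mp\frac12\rangle$ form a
spin-1/2, with $\sigma^z=S^z$ and $\sigma^-=S^-e^{i\theta_0}$. We substitute
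$M=m-\sigma^z$ in Eqs.~(\ref{H0}) and (\ref{Him}). Up to a constant, the terms
without oscillators become $E_m-\epsilon_m\sigma^z$, where
\begin{equation}
E_m=\frac{\pi vm^2}{2g\ell}-hm,\qquad
\epsilon_m=h_i-h+q\,\frac{\pi vm}{g\ell},\qquad q=1-\frac{gu}{\pi v}.
\label{zero}
\end{equation}
Next we apply the unitary transformation $U=e^{-i\sigma^z\vartheta}$, which is
familiar from models without backward scattering~\cite{Leggett,Recati}. It gives
$U^\dagger\sigma^-e^{i\vartheta}U=\sigma^-$ and
$U^\dagger a_nU=a_n-\sigma^zf_n/\sqrt{gn}$ for even $n$, and it leaves the odd
modes unchanged. Therefore
\begin{align}
U^\dagger(H_0+H_{im})U&=E_m+H_K+H_B+{\rm const},\label{sum}\\
H_K&=\sum_{n\ \rm even}\omega_n\Big[a_n^\dagger a_n
-q\sigma^z\frac{f_n}{\sqrt{gn}}(a_n+a_n^\dagger)\Big]
+2t\sigma^x-\epsilon_m\sigma^z,\label{HK}\\
H_B&=\sum_{n\ \rm odd}\omega_na_n^\dagger a_n-(-1)^m\,w\cos X .\label{HB}
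\end{align}
The constant does not depend on $m$ or on the fields. The operators $H_K$ and
$H_B$ act on different factors of the Hilbert space, and no approximation has
been made. $H_B$ is a boundary sine-Gordon model in which $\cos X$ has dimension
$g$. $H_K$ is a spin-boson model. Its mode spacing is $2\pi v/\ell$, so its
spectral density
$\pi\sum_{n\ \rm even}(q^2\omega_n^2f_n^2/gn)\,\delta(\omega-\omega_n)$
tends to $2\pi\alpha\omega e^{-\omega/\Lambda}$, with
\begin{equation}
\alpha=q^2/4g . \label{alpha}
\end{equation}

The sign $(-1)^m$ can be checked against the strong-coupling picture. By
Eq.~(\ref{modes}), $X/\pi$ is the difference of the magnetizations of the left
and right halves. A large positive $w$ pins it to an integer with the parity of
$m$, so that each half carries integer spin. A large negative $w$ gives
half-integer spins. For $J_z>0$ these cases are $N=1$ and $N=3\pmod 4$. This is
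what results when a singlet removes site $c$ and leaves two chains of $(N-1)/2$
sites.

It remains to sum over $m$ and let $\ell\to\infty$. The weight $e^{-\beta E_m}$
is a Gaussian with center $g\ell h/\pi v$ and variance $g\ell T/\pi v$. Its sums
over integers and over half-integers therefore have a ratio tending to one. With
this weight, $\epsilon_m$ has variance $O(1/\ell)$ about
\begin{equation}
\epsilon=h_i-(1-q)h . \label{eps}
\end{equation}
Since $|\partial_{\epsilon_m}\ln{\rm Tr}\,e^{-\beta H_K}|\le\beta/2$, we may
replace $\epsilon_m$ by $\epsilon$ in the limit. To remove the sign $(-1)^m$,
expand ${\rm Tr}\,e^{-\beta H_B}$ in $w$. Each term is an integral of
\begin{equation}
\Big\langle T_\tau\prod_ke^{ie_kX(\tau_k)}\Big\rangle=
\exp\Big[-\tfrac12\Big(\sum_ke_k\Big)^2\langle X^2\rangle
+\sum_{k<l}e_ke_lW(\tau_l-\tau_k)\Big],
\end{equation}
where $e_k=\pm1$ and
$W(\tau)=\langle X^2\rangle-\langle T_\tau X(\tau)X(0)\rangle$. This Gaussian
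average lies between 0 and 1, so the series converges uniformly in $\ell$. As
$\ell\to\infty$, $\langle X^2\rangle\ge4gf_1^2\coth(\beta\omega_1/2)$ diverges,
while $W$ tends to the finite function $W_g$, defined by
\begin{equation}
W_d(\tau)=2d\int_0^\infty\frac{d\omega}{\omega}\,e^{-\omega/\Lambda}\,
\frac{\cosh(\beta\omega/2)-\cosh\omega(\beta/2-|\tau|)}{\sinh(\beta\omega/2)} .
\end{equation}
Only neutral terms survive, and they are even in $w$. The expansion of
${\rm Tr}\,e^{-\beta H_K}$ in $t$~\cite{Leggett} converges in the same way, with
$q\vartheta$ in place of $X$ and with alternating charges. This proves
Eq.~(\ref{main}), with
\begin{align}
Z_K&=\sum_{n\ge0}t^{2n}\sum_{\sigma(0)=\pm1/2}\
\int\limits_{0<\tau_1<\dots<\tau_{2n}<\beta}\!\!\!\!d^{2n}\tau\,
\exp\Big[\epsilon\!\int_0^\beta\!\sigma\,d\tau
+\sum_{k<l}(-1)^{k+l}W_\alpha(\tau_l-\tau_k)\Big],\nonumber\\
Z_B&=\sum_{n\ge0}\frac{(w/2)^{2n}}{(n!)^2}\int_0^\beta d^{2n}\tau\,
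\exp\Big[\sum_{k<l}(-1)^{k+l}W_g(\tau_l-\tau_k)\Big], \label{gas}
\end{align}
where $\sigma(\tau)$ changes sign at each $\tau_k$.

Two consequences hold at all couplings and temperatures. First, the fields enter
only through $\epsilon$, which equals $qh$ for a uniform field. Hence
\begin{equation}
\chi_{im}(T)=q^2\chi_{loc}(T), \label{chi}
\end{equation}
and $\chi_{loc}$ is the susceptibility of the spin-boson model, whatever the
value of $w$. Second, the spin current past the impurity is $-\dot X/2\pi$, which
involves only $H_B$. The linear spin conductance $G(T)$ is therefore that of a
static barrier~\cite{KF,FLudS}, whatever the values of $t$ and $u$.

We now evaluate the two factors in the scaling limit $\Lambda\to\infty$, where
$W_d\to2d\ln[(\Lambda/\pi T)\sin\pi T|\tau|]$. We take $0<\alpha<1$ and, for the
moment, $g<1$. The couplings then enter only through
\begin{align}
T_K&=[\Gamma(1-\alpha)\,\mu_K]^{1/(1-\alpha)}, &\mu_K&=|t|\Lambda^{-\alpha},
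\nonumber\\
T_B&=[2\pi\mu_B/\Gamma(g)]^{1/(1-g)}, &\mu_B&=|w|\Lambda^{-g}/2 .\label{scales}
\end{align}
Both series in Eq.~(\ref{gas}) were summed in Refs.~\cite{FLS,BLZ,ODE}, and we
quote the result. Consider the equation
\begin{equation}
-\Psi''(y)+\left(p^2+e^y+ze^{dy}\right)\Psi(y)=0 . \label{ode}
\end{equation}
Let $D_d(z,p)$ be the Wronskian of the solution that behaves as $e^{py}$ for
$y\to-\infty$ and the solution that behaves as $\exp(-y/4-2e^{y/2})$ for
$y\to+\infty$, divided by its value at $z=0$. Put $z_K=(T_K/2\pi T)^{2-2\alpha}$,
$z_B=(T_B/2\pi T)^{2-2g}$ and $2\pi ip=\epsilon/2T$. Then
\begin{equation}
Z_K=\sum_\pm e^{\pm2\pi ip}\,
\frac{D_\alpha(-e^{\pm2\pi i\alpha}z_K,\,p)}{D_\alpha(-z_K,\,p)},\qquad
Z_B=D_g(z_B,0). \label{exact}
\end{equation}
These formulas apply directly for $d<\frac12$. For $\frac12\le d<1$ they are
continued in $d$, which is the standard way of subtracting the divergent
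ground-state energy and agrees with the Bethe ansatz~\cite{FLS}. The
normalization (\ref{scales}) can be checked at first order in $z$, where
\[
D_d\simeq1+z\,\frac{\Gamma(d)\Gamma(d+2p)\Gamma(1-2d)}
{\Gamma(1-d)\Gamma(1-d+2p)}
\]
reproduces the $n=1$ terms of Eq.~(\ref{gas}). Equations (\ref{main}) and
(\ref{exact}) give $F_{im}$ at all temperatures and fields.

For $T,|\epsilon|\ll T_K$ the known expansion of the first
factor~\cite{BLZ,CZ} is
\begin{equation}
-T\ln Z_K\simeq-\frac{\gamma_K}{2}\Big(T^2+\frac{3\epsilon^2}{2\pi^2\alpha}\Big),
\qquad
\gamma_K=\frac{\pi^{3/2}}{3T_K}\,
\frac{\Gamma\big(\frac1{2-2\alpha}\big)}{\Gamma\big(\frac\alpha{2-2\alpha}\big)} .
\label{lowK}
\end{equation}
The expansion of the second factor~\cite{BLZ,FSW} can be read off from
Eq.~(\ref{ode}). A shift of $y$ turns the potential into
$V=\kappa_B^2(e^y+e^{gy})$, with $\kappa_B=T_B/2\pi T$. For $y\to-\infty$ the
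solutions are the Bessel functions $I_0$ and $K_0$ of argument
$2\kappa_Be^{gy/2}/g$. Matching them to the WKB solution gives
\[
\ln Z_B\simeq\tfrac12\ln g+\int dy\Big[V^{1/2}+\frac{V''}{48V^{3/2}}\Big]
+\frac{2\kappa_B^2}{g}\int dy\,e^yI_0K_0 ,
\]
with the integrals defined by continuation in $g$. The term $V^{1/2}$ only
shifts the ground-state energy. The others give
\begin{align}
\ln Z_B&\simeq\tfrac12\ln g+\tfrac12\gamma_BT
+\Gamma(1-2/g)\,\frac{\Gamma(1/g)^2}{\Gamma(1-1/g)^2}
\Big(\frac{2\pi gT}{T_B}\Big)^{2/g-2},\nonumber\\
\gamma_B&=\frac{\sqrt\pi}{6T_B}\,\Gamma\Big(\frac{2-3g}{2-2g}\Big)\,
\Gamma\Big(\frac1{2-2g}\Big). \label{lowB}
\end{align}
The poles of the last two terms at $g=\frac23$ cancel and leave a logarithm.
Combining Eqs.~(\ref{alpha}), (\ref{chi}), (\ref{lowK}) and (\ref{lowB}), we find
for $T\to0$
\begin{equation}
\chi_{im}\to\frac{6g}{\pi^2}\,\gamma_K, \label{chi0}
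\end{equation}
\begin{equation}
C_{im}\simeq\begin{cases}
(\gamma_K+\gamma_B)\,T, & g<\frac23,\\[4pt]
\dfrac{\pi T}{12T_B}\ln\dfrac{T_B}{T}, & g=\frac23,\\[8pt]
\Gamma(3-2/g)\,\dfrac{\Gamma(1/g)^2}{\Gamma(1-1/g)^2}
\Big(\dfrac{2\pi gT}{T_B}\Big)^{2/g-2}, & \frac23<g<1 .
\end{cases}\label{C0}
\end{equation}
The exponents agree with those of Ref.~\cite{FH}, and the amplitudes are now
fixed. We define the Wilson ratio as $R=(\pi^2/3g)\,T\chi_{im}/C_{im}$, so that
the same ratio for the clean chain is one. Then
\begin{equation}
R(0)=\frac{2}{1+\gamma_B/\gamma_K}\quad(g<\tfrac23),\qquad
R\propto T^{3-2/g}\quad(\tfrac23<g<1). \label{wilson}
\end{equation}

For $g>1$ the cosine in $H_B$ is irrelevant, and by Eq.~(\ref{sum}) the growth of
the spin-flip coupling cannot affect it. A weakly coupled impurity is therefore
screened while the chain stays connected, which is the flow conjectured in
Ref.~\cite{FH}. Equation (\ref{chi0}) still holds. For $1<g<\frac32$ the $n=1$
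term of $Z_B$ adds
$4\pi^2\mu_B^2\,\Gamma(3-2g)(2\pi T)^{2g-2}/\Gamma(1-g)^2$ to the specific heat
$\gamma_KT$.

We next return to the lattice model, and let $J_\perp$ and $J_z$ be of the same
small order $J_0$. Then $q\to1$ and $\alpha\to1/4g$. Reflection about site $c$
and spin reversal forbid static terms $\cos2\phi$ and $\sin2\phi$. The leading
impurity operator omitted from Eq.~(\ref{Him}) comes from the nonalternating part
of $s^\pm_c$. It is the product of the operators that multiply $t$ and $w$, and
it has dimension $g+1/4g\ge1$. Its coefficient is also of order $J_0$, so its
effect is smaller than that of either term by a positive power of
$\max(T,T_K)/J$. Our formulas thus describe the limit $J_0\to0$ at fixed $T/T_K$
or $T/T_B$.

In this limit there are no free parameters. The staggered correlations of the
clean chain are $\langle s^x_0s^x_r\rangle\simeq(-1)^rA_\perp r^{-1/2g}$ and
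$\langle s^z_0s^z_r\rangle_{\rm stag}\simeq(-1)^rA_zr^{-2g}$, with known
amplitudes~\cite{amp}. Replacing $r$ by $v\tau$ and comparing with
Eq.~(\ref{modes}), we get
\begin{equation}
\mu_K^2=\frac{A_\perp J_\perp^2}{2v^{1/2g}},\qquad
\mu_B^2=\frac{A_zJ_z^2}{8v^{2g}} . \label{match}
\end{equation}
For example, the XX chain has $v=J$ and $A_\perp\simeq0.1471$, and
Eq.~(\ref{chi0}) becomes $\chi_{im}(0)\simeq1.19\,J^{1/3}|J_\perp|^{-4/3}$.
For $\frac12<g<1$ we recover the Kondo scale $T_K\propto|J_\perp|^{4g/(4g-1)}$ of
Ref.~\cite{FH}. There is also a much lower scale,
$T_B\propto|J_z|^{1/(1-g)}$. On cooling, the impurity entropy falls from $\ln2$
to $0$ near $T_K$, with the chain still transparent. It falls again, to
$\frac12\ln g$, when the chain is cut near $T_B$. The low-temperature
susceptibility is set by the first scale and the specific heat by the second.

For the isotropic antiferromagnet with $J_\perp=J_z=J_0$, we have
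$\alpha=g=\frac12$ and $A_\perp=A_z=A$. Equations (\ref{scales}) and
(\ref{match}) give
\begin{equation}
T_K=\pi\mu_K^2=\frac{\pi AJ_0^2}{2v}=4\pi\mu_B^2=T_B .
\end{equation}
Both factors are now free-fermion problems~\cite{Leggett,KF}. $Z_K$ describes a
resonant level of half-width $T_K$, and $Z_B$ a Majorana level of half-width
$T_B$. Together they form three Majorana levels of equal width. This is the
triplet structure expected from rotational symmetry, which was not manifest in
our derivation. (For the Majorana description of a static defect in this chain,
see Ref.~\cite{LL}.) With $\kappa=T_K/2\pi T$,
\begin{equation}
Z_{im}=\frac{2\pi^{3/2}\,(\kappa/e)^{3\kappa}}
{\Gamma(\frac12+\kappa)\,\big|\Gamma(\frac12+\kappa+ih_i/2\pi T)\big|^2}.
\end{equation}
Differentiating at zero field, we obtain for either sign of $J_0$
\begin{equation}
\chi_{im}=\chi_{loc}=\frac{\psi'(\frac12+\kappa)}{2\pi^2T},\qquad
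C_{im}=3\kappa\left[1-\kappa\,\psi'(\tfrac12+\kappa)\right]. \label{iso}
\end{equation}
This is the weak-coupling form of the scaling curve studied in Ref.~\cite{RE}.
It runs from the Curie law $1/4T$ to $\chi_{im}(0)=1/\pi T_K$. At low temperature
$C_{im}\simeq\pi T/2T_K$, so that $R(0)=\frac43$. The conductance of a barrier at
$g=\frac12$ is $G/G_0=1-\kappa\psi'(\frac12+\kappa)$~\cite{KF}, where $G_0$ is
the value for the clean chain. Transport and thermodynamics are therefore related
at all temperatures by
\begin{equation}
\frac{G(T)}{G_0}+\frac{\chi_{im}(T)}{\chi_{im}(0)}=1 .
\end{equation}

The bulk umklapp interaction is not contained in Eq.~(\ref{H0}). It drops out in
the scaling limit, although only logarithmically at $\Delta=1$. There one should
use $A\simeq(2\pi)^{-3/2}[\ln(J/T_K)]^{1/2}$~\cite{Aff}, to leading logarithmic
accuracy. Once the chain is cut, umklapp scattering adds the known open-end terms
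$\chi\sim J^{-1}(T/J)^{4g-3}$ and $C\sim(T/J)^{4g-2}$, with logarithms at
$\Delta=1$~\cite{FE}. For $g<\frac34$ these terms must be included if $T\to0$ is
taken at fixed $J_0$. They are absent when a second-neighbor exchange tunes the
umklapp coupling to zero.

The decoupling has a simple interpretation. When the impurity flips, it gives
one unit of spin to the chain, and this reverses the local N\'eel pattern. Both
factors in $S^zs^z_c$ change sign, so the barrier seen by the chain does not
change. On the lattice this corresponds to the fact that $S^zs^z_c$ commutes with
$S^xs^x_c+S^ys^y_c$.

We can also compare with Ref.~\cite{Liu}. The spin-flip operator used there has
dimension $(1-g)^2/4g$, which is our $\alpha$ on the line $q=1-g$. Its threshold
$4g_c=(1-g_c)^2$ for Curie behavior is thus the localization point $\alpha=1$ of
the spin-boson model~\cite{Leggett}. For general $u$ and small $t$ the threshold
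is $q^2=4g$, independent of $w$. On the screened side, however, the power laws of
Ref.~\cite{Liu} must be replaced by Eqs.~(\ref{chi0}) and (\ref{C0}). A vanishing
local susceptibility is also excluded directly on the lattice, by an inequality
of the Falk-Bruch type~\cite{FB}. At zero field, $4\langle S^z(\tau)S^z\rangle$ is
an average of $e^{-\omega\tau}$ over a probability distribution of excitation
energies. Its mean is
$2\langle[S^z,[H,S^z]]\rangle=-2J_\perp\langle S^xs^x_c+S^ys^y_c\rangle\le|J_\perp|$.
Jensen's inequality then gives, for all $N$, $\Delta$ and $J_z$,
\begin{equation}
\chi_{loc}=2\int_0^{\beta/2}\!d\tau\,\langle S^z(\tau)S^z\rangle
\ \ge\ \frac{1-e^{-|J_\perp|/2T}}{2|J_\perp|}.
\end{equation}

To summarize, conservation of the total magnetization removes the impurity spin
from the backward scattering. The bosonized model is then a sum of two
independent solvable models, one for the screening of the spin and one for the
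cutting of the chain. This determines the specific heat, the susceptibility and
the spin conductance through the whole crossover, in closed form at the
isotropic point.

\end{document}
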